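\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\OO}{\mathcal O}
\newcommand{\A}{\mathbb A}
\newcommand{\ux}{{\boldsymbol x}}
\newcommand{\uy}{{\boldsymbol y}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\jj}{j}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title[The geometric genus in positive characteristic]{The Geometric Genus of Hypersurface Singularities in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the geometric genus of an isolated singularity $f\in K[[x_1,\ldots,x_n]]$ of order $\nu$ by its Milnor number. In every characteristic we prove $n!\,p_g\le Ce^{-cn/\nu}\mu$ with absolute constants $C,c>0$, which is optimal up to these constants. Thus Durfee's inequality $n!\,p_g\le\mu$ always holds up to an absolute factor, and it holds exactly when $n/\nu$ is large. We also obtain the optimal constant for double points in odd characteristic, and for multiplier ideals of exponent at most $1/2$ in all characteristics. Neither resolution of singularities nor vanishing theorems are used.
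\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an algebraically closed field, of characteristic $p>0$ except where we say otherwise. We write $R=K[[x_1,\ldots,x_n]]$, $n\ge2$, and $\m$ for its maximal ideal. We fix $f\in\m^2$ whose \emph{Jacobian ideal} $\jj(f)=\langle f_{x_1},\ldots,f_{x_n}\rangle$ has finite colength $\mu(f)$, the \emph{Milnor number}, and we put $\nu=\ord(f)$. Boubakri, Greuel and Markwig showed that such an $f$ is finitely determined \cite[Thm.~2.1]{BGM12}, so we may take it to be a polynomial.

If $n\ge3$, the hypersurface $X=\{f=0\}$ is normal at the origin, and its canonical module is generated by the residue $\omega_f$ of $d\ux/f$, where $d\ux=dx_1\wedge\ldots\wedge dx_n$. A \emph{divisor over the origin} of $X$ is a prime divisor $E$ on a normal birational model of $X$ which is mapped to $0$. We set
\[
\adj(f)=\{g\in R\mid \ord_E(g\,\omega_f)\ge0\text{ for all such }E\},
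\]
and we call $p_g(f)=\dim_K R/\adj(f)$ the \emph{geometric genus}. Since $\adj(f)$ contains $\jj(f)$, this number is finite, and finitely many $E$ suffice to define $\adj(f)$. It depends only on $R/\langle f\rangle$. If $\pi:Y\to X$ is a resolution, it is the length of $\omega_X/\pi_*\omega_Y$ at the origin.

For plane curves the corresponding invariant is $\delta$. By results of Deligne and of Melle and Wall, a curve with $r$ branches satisfies $\mu\ge2\delta-r+1$ in any characteristic \cite{Del73,MW01}, and equality holds for Newton non-degenerate curves \cite[Sec.~4]{BGM12}. The expected counterpart in higher dimensions is
\begin{equation}\label{eq:durfee}
n!\cdot p_g(f)\le\mu(f).
\end{equation}
Over $\mathbb C$ this goes back to Durfee \cite{Dur78} for $n=3$ and to K.~Saito \cite{Sai83} in general. Important cases were settled in \cite{Tom93,KeN14,KoN14,Eno17}. Recent work obtains the complex inequality by reducing modulo $p$, applying differential operators of order less than $p$ to $1/f$, and letting $p$ tend to infinity (see \cite{GYC26} and the references given there). The related problem of bounding the quotient of the Milnor and Tjurina numbers has been solved in all characteristics by Ma and Zuo \cite{MZ26}.

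In a fixed characteristic the natural tool would be the test ideal of $R/\langle f\rangle$, whose colength is an upper bound for $p_g(f)$. It cannot give a bound of the right order. For $f=x_1^N+\ldots+x_n^N$ with $p\nmid N$, the power $f^{p-1}$ lies in the Frobenius power of $\langle x_i^{\lfloor N/p\rfloor}\mid 1\le i\le n\rangle$, so that this ideal contains the test ideal. For large $N$ the colength is therefore at least about $\mu(f)/p^n$, rather than $\mu(f)/n!$.

Our main result (see Theorem~\ref{thm:main}) is that nevertheless
\begin{equation}\label{eq:main}
n!\cdot p_g(f)\le 6000\cdot e^{-n/(1000\nu)}\cdot\mu(f)
\end{equation}
for all $p$, all $n\ge3$ and all $f$. Apart from the two numerical constants this cannot be improved (see Example~\ref{ex:sharp}). It proves \eqref{eq:durfee} whenever $n\ge9000\nu$. As far as we know, the exponential gain is new over $\mathbb C$ as well. We do not prove \eqref{eq:durfee} with the constant $1$ in the remaining range.

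In Section~\ref{sec:det} we use the Frobenius map to bound multiplicities from below by interpolation determinants. The use of such determinants is borrowed from the theory of Fekete points (see \cite{BE21}). For earlier comparisons between multiplicities and colengths of multiplier ideals see \cite{dF06}. As a first application we get a sharp bound for multiplier ideals of exponent at most $1/2$ (see Theorem~\ref{thm:half}). It extends Tomari's bound for complex double points of surfaces to all dimensions and all odd characteristics (see Corollary~\ref{cor:double}).

For the geometric genus this method loses a factor at those valuations where several sheets of $X$ are close together. In Section~\ref{sec:curv} we show that such valuations impose exponentially few conditions. The reason is that the sheets are either strongly curved or have a Gauss map of small degree. The two estimates are combined in Section~\ref{sec:genus}.

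\section{Multiplicities and determinants}\label{sec:det}

We put $m=n-1$ and $t=x_n$. By $\OO$ we denote the integral closure of $K[[t]]$ in a finite extension of $K((t))$. Its valuation $v$ and the length $\ell$ of $\OO$-modules are normalised by $v(t)=\ell(\OO/t\OO)=1$. Thus $\ell(M\otimes_{K[[t]]}\OO)=\dim_K M$ for a $K[[t]]$-module $M$ of finite length.

A \emph{$d$-disc} is a local $K[[t]]$-algebra homomorphism $\varphi:R\to\OO[[\eta_1,\ldots,\eta_d]]$. We write $g(\varphi)$ for the constant term of $\varphi(g)$, and $v_\varphi(g)$ for the least value of a coefficient of $\varphi(g)$. Moreover, we set
\[
a(\varphi)=v\Big(\det\Big(\frac{\partial\varphi(x_i)}{\partial\eta_j}(0)\Big)_{i,j=1,\ldots,d}\Big).
\]
An $(m-1)$-disc $\varphi$ and an element $r\in\OO$ of value $w$ define an $m$-disc $\Phi$ by
\[
\Phi(x_m)=\varphi(x_m)+r\eta_m,\qquad \Phi(x_i)=\varphi(x_i)\quad(i\ne m).
\]
We call $\Phi$ a \emph{tube of depth $w$} around $\varphi$. Finally, $e(\fb)$ is the multiplicity of an $\m$-primary ideal $\fb$. Note that $e(\jj(f))=\mu(f)$.

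\begin{proposition}\label{prop:det}
Let $\fb$ be $\m$-primary and $s>0$. Let $g_1,\ldots,g_N\in R$, let $\varphi_1,\ldots,\varphi_N$ be $d$-discs, and put $D=v\big(\det(g_i(\varphi_j))\big)$.
\begin{enumerate}
\item[(a)] If $d=m$, then
\[
\sum_{j}\Big(s\,v_{\varphi_j}(\fb)-\frac{a(\varphi_j)}2\Big)-D\le\frac{s^ne(\fb)}{n!}.
\]
\item[(b)] If $d=m-1$, if $\Phi_j$ is a tube of depth $w_j$ around $\varphi_j$, and if $0<\sigma\le1$, then
\[
\sum_{j}\Big(s\,v_{\Phi_j}(\fb)-\frac{a(\varphi_j)}2-\frac{\sigma w_j}2\Big)-D\le\frac{s^ne(\fb)}{\sigma\cdot n!}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $D$ and all $a(\varphi_j)$ are finite. Let $q$ be a power of $p$.

(a) The ring $T=\OO[\eta]/\langle\eta_1^q,\ldots,\eta_m^q\rangle$ is free over $\OO$ of rank $\rho=q^m$. Let $B$ be the set of monomials in $x_1,\ldots,x_m$ with all exponents less than $q$, and let $M_j$ be the matrix of $\varphi_j(B)$ in the monomial basis of $T$. We claim that
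\[
v(\det M_j)=\rho\cdot\frac{q-1}2\cdot a(\varphi_j).
\]
Removing the constant terms of the $\varphi_j(x_i)$ is a unitriangular change of basis. Filtering $T$ by degree, we may then replace the $\varphi_j(x_i)$ by their linear parts. The determinant of the action of $\mathrm{GL}_m$ on $T$ is a power of $\det$, and scalar matrices show that the exponent is $\rho(q-1)/2$. This proves the claim.

Map $R\otimes\OO$ to $T^N$ by the $\varphi_j$, and let $\Lambda$ be the $\OO$-span of the images of the $g_i^qb$ with $b\in B$. In $T$ we have $\varphi_j(g_i)^q=g_i(\varphi_j)^q$, and hence
\begin{equation}\label{eq:index}
\ell(T^N/\Lambda)=\rho qD+\sum_jv(\det M_j).
\end{equation}
The ideal $\fb^{\lceil sq\rceil}$ maps into the submodule $\Lambda'$ of those tuples whose $j$-th entry has all coefficients of value at least $sq\,v_{\varphi_j}(\fb)$. Therefore
\[
\dim_K R/\fb^{\lceil sq\rceil}\ge\ell\big((\Lambda+\Lambda')/\Lambda'\big)\ge\rho sq\sum_jv_{\varphi_j}(\fb)-\ell(T^N/\Lambda).
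\]
Now divide by $\rho q=q^n$ and let $q\to\infty$.

(b) Put $h=\lceil\sigma q\rceil$. We repeat the argument with the $\Phi_j$, with
\[
T=\OO[\eta]/\langle\eta_1^q,\ldots,\eta_{m-1}^q,\eta_m^h\rangle,\qquad\rho=hq^{m-1},
\]
and with only those monomials in $B$ whose degree in $x_m$ is less than $h$. Then $M_j$ is block triangular for the degrees in $x_m$ and $\eta_m$. For $0\le k<h$ its $k$-th diagonal block is $r_j^k$ times the corresponding matrix of $\varphi_j$ in $m-1$ variables, where $v(r_j)=w_j$. Thus
\[
v(\det M_j)=\rho\Big(\frac{q-1}2a(\varphi_j)+\frac{h-1}2w_j\Big).
\]
Equation~\eqref{eq:index} still holds since $h\le q$, and now $\rho q/q^n\to\sigma$.
\end{proof}

The next lemma produces the determinants. Suppose that a $d$-disc $\varphi$ is obtained by completing a smooth point on an $\OO$-model of a $(d+1)$-dimensional variety. Given a rational top form $\omega=\omega'\wedge dt$, we write $\varphi^*\omega'=h\,d\eta_1\wedge\ldots\wedge d\eta_d$. We say that $\varphi$ is \emph{adapted} to $\omega$ if $h$ is a unit of $\OO[[\eta]]$ times a non-zero constant, and we denote the value of this constant by $v_\varphi(\omega)$. We use the same terminology for rational functions.

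\begin{lemma}\label{lem:discs}
Let $Z$ be $\A^n$ or $X$, of dimension $d+1$, and suppose that $dt\ne0$ on $Z$. Let $\mathcal E$ be a finite set of divisors over the origin of $Z$. For each $E\in\mathcal E$ let $\omega_E$ be a non-zero rational top form, and put
\[
I=\{g\in R\mid\ord_E(g\,\omega_E)\ge0\text{ for all }E\in\mathcal E\}.
\]
For every sufficiently large $\OO$ there are $g_1,\ldots,g_N\in R$, divisors $E_1,\ldots,E_N\in\mathcal E$ and $d$-discs $\varphi_j$ adapted to $\omega_{E_j}$, such that $v_{\varphi_j}=\ord_{E_j}/\ord_{E_j}(t)$ and
\[
\dim_K R/I\le-\sum_jv_{\varphi_j}(\omega_{E_j})-v\big(\det(g_i(\varphi_j))\big).
\]
The discs can also be chosen adapted to finitely many given non-zero functions on $Z$.
\end{lemma}

\begin{proof}
For each $E$ choose a smooth affine birational model $Y$ of $Z$ on which $E$ is the divisor of a function $u$. After shrinking $Y$, we may assume that $E$ is the zero set of $t$, that $t$ is smooth outside $E$, and that $\omega_E=u^{-k}\omega_0$ for a generator $\omega_0$ of $\omega_Y$.

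By the reduced fibre theorem (\cite{BLR95}, \cite[Lem.~2.13]{dJ96}), for large $\OO$ the normalisation $Y'$ of $Y_\OO=Y\otimes_{K[t]}\OO$ is smooth over $\OO$ at the generic points of its special fibre. The closed points of a dense open subset of this fibre then give discs which are adapted as required and have the stated valuation. Let $S$ be the set of all these discs, for all $E$. For $\varphi\in S$ choose a constant $\pi_\varphi$ of value $v_\varphi(\omega_E)$, and set
\[
M=\{g\in R\otimes\OO\mid\pi_\varphi\,g(\varphi)\in\OO\text{ for all }\varphi\in S\}.
\]
This ideal contains a power of $\m$. It is thus generated by polynomials, and it is already defined by a finite subset $S_0\subseteq S$.

We claim that $M\subseteq I\otimes\OO$. If $g\in M$ is a polynomial, then by density the relative form $g\,\omega_E/dt$ has no pole along the special fibre of $Y'$. The relative dualising sheaf of $Y_\OO$ is generated by $\omega_0/dt$. It contains the direct image of that of $Y'$, by duality for the finite birational map $Y'\to Y_\OO$. Hence $gu^{-k}$ is regular at the generic point of the special fibre of $Y_\OO$. The claim follows since $\OO$ is free over $K[[t]]$.

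Consequently $\dim_KR/I\le\ell((R\otimes\OO)/M)$. The right hand side is the length of the module spanned modulo $\OO^{S_0}$ by the rows of the matrix $(\pi_\varphi\,g(\varphi))_{g\in R,\,\varphi\in S_0}$. By the Smith normal form it is the maximum of $-v(\Delta)$ over all minors $\Delta$, the empty one included. A minor attaining the maximum gives the assertion.
\end{proof}

For $0<c<1$ let $N_f(c)$ be the colength of the multiplier ideal
\[
\{g\in R\mid\ord_E(g\,d\ux)\ge\lfloor c\cdot\ord_E(f)\rfloor\text{ for all $E$ over the origin of }\A^n\}.
\]
Over $\mathbb C$ it counts the spectral numbers in $(0,c]$, and the following bound is the domination property considered by K.~Saito \cite{Sai83}.

\begin{theorem}\label{thm:half}
If $0<c\le1/2$, then $n!\cdot N_f(c)\le c^n\cdot\mu(f)$.
\end{theorem}

\begin{proof}
It suffices to prove the bound for the conditions coming from finitely many $E$. Choose linear coordinates such that $\ord_E(f_{x_1})=\ord_E(\jj(f))$ for each of them. We apply Lemma~\ref{lem:discs}, where $\omega_E$ is $d\ux$ divided by a function of order $\lfloor c\cdot\ord_E(f)\rfloor$ along $E$. For the resulting discs the chain rule and Cramer's rule give $v_\varphi(f_{x_1})\ge v_\varphi(f)-a(\varphi)$. Hence
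\[
-v_\varphi(\omega_E)\le c\,v_\varphi(f)-a(\varphi)\le c\,v_\varphi(\jj(f))-(1-c)\,a(\varphi).
\]
Since $1-c\ge1/2$, Proposition~\ref{prop:det}(a) with $\fb=\jj(f)$ and $s=c$ finishes the proof.
\end{proof}

\begin{corollary}\label{cor:double}
If $p\ne2$, $n\ge3$ and $\nu=2$, then $2^{n-1}(n-1)!\cdot p_g(f)\le\mu(f)$.
\end{corollary}

\begin{proof}
By the splitting lemma we may assume $f=x_n^2-h(\ux')$ with $\ux'=(x_1,\ldots,x_{n-1})$. Then $\mu(h)=\mu(f)$ and $\omega_f=\pm d\ux'/2x_n$. A divisor $E$ over the origin of $X$ lies over a divisor $E'$ over the origin of $\A^{n-1}$. If $\ord_{E'}(g\,d\ux')\ge\lfloor\ord_{E'}(h)/2\rfloor$, then $g\,d\ux'$ is a logarithmic form times a function of order greater than $\ord_{E'}(h)/2$. Logarithmic forms pull back to logarithmic forms, so $g\,\omega_f$ is regular along $E$. As $x_n\in\adj(f)$, we get $p_g(f)\le N_h(1/2)$.
\end{proof}

For complex surfaces this is, up to strictness, the inequality $8p_g<\mu$ of Tomari \cite{Tom93}. The constants in both results are optimal, as one sees from homogeneous $f$, respectively $h$, of large degree.

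\section{Depth and curvature}\label{sec:curv}

In this section $n\ge3$. By a \emph{valuation} we mean a real valuation on a quotient domain of $R$ other than $K$, which is non-negative on $R$ and positive on $\m$. The value of a polynomial over $R$ is the least value of its coefficients.

An \emph{ideal function} is a function on valuations of the form $P(v)=v(\fa)/k$, where $k\ge1$ is an integer and the ideal $\fa$ contains a power of $\m$. Sums, minima and non-negative rational multiples of ideal functions are again ideal functions. Mixed multiplicities extend to a symmetric multilinear product $P_1\cdots P_n$ on differences of ideal functions. We use two standard facts.
\begin{enumerate}
\item[(M1)] Let $Y$ be the normalised blow-up of an $\m$-primary ideal on which the ideals defining $P_1,\ldots,P_n$ become invertible, and let $E$ run through its exceptional prime divisors. The classes $L_{P_i}=-\sum_EP_i(\ord_E)E$ are nef on each $E$, and
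\[
P_1\cdots P_n=\sum_EP_1(\ord_E)\cdot(L_{P_2}\cdots L_{P_n}\cdot E)
\]
(see \cite[1.6.B]{Laz04}). In particular, a product of ideal functions is monotone in each factor.
\item[(M2)] For ideal functions $P_3,\ldots,P_n$ the bilinear form $(A,B)\mapsto ABP_3\cdots P_n$ is positive semidefinite. This restates the inequality of Teissier and Rees--Sharp (see \cite[17.7]{HS06}).
\end{enumerate}

Write
\[
F(\uy)=f(\ux+\uy)-f(\ux)=\sum_{k\ge1}F_k(\uy),
\]
where $F_k\in R[\uy]$ is homogeneous of degree $k$. We put $J(v)=v(F_1)=v(\jj(f))$, so that $J^n=\mu(f)$. We define the \emph{depth} of $v$ as
\[
w(v)=\max_{2\le k\le\nu}\frac{J(v)-v(F_k)}{k-1}.
\]
Since some coefficient of $F_\nu$ is a unit, we have
\begin{equation}\label{eq:depth}
\frac J{\nu-1}\le w\le J\qquad\text{and}\qquad v(F_k)\ge J(v)-(k-1)w(v)\quad\text{for all }k\ge1.
\end{equation}
Clearly $G=J-w$ is an ideal function.

Next let $\xi,\zeta$ be two vectors of $n$ indeterminates, and put $\gamma=F_1(\zeta)$. Over $R[\xi,\zeta][1/\gamma]$ we define $z(s)=\sum_{k\ge1}z_ks^k$ and elements $\gamma_k$ by
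\begin{equation}\label{eq:arc}
F\big(s\xi+z(s)\zeta\big)=0,\qquad(\partial_\zeta F)\big(s\xi+z(s)\zeta\big)=\sum_{k\ge0}\gamma_ks^k.
\end{equation}
Thus $z(s)$ describes a general plane section of a level set of $f$. The \emph{curvature} $\kappa(v)$ is the least non-negative number such that
\[
v(z_k)\ge-(k-1)\kappa(v)\quad(2\le k\le\nu),\qquad v(\gamma_k)\ge J(v)-k\kappa(v)\quad(1\le k\le\nu).
\]

\begin{lemma}\label{lem:C}
We have $\kappa\le w$, and $C=J-\kappa/6$ is an ideal function.
\end{lemma}

\begin{proof}
Extend $v$ to a field which contains an element $r$ of value $w(v)$. By \eqref{eq:depth} the polynomial $F(r\uy)/r\gamma$ has integral coefficients, and its derivative at $0$ in the direction $\zeta$ is $1$. By the implicit function theorem $r^{k-1}z_k$ and $r^k\gamma_k/\gamma$ are integral. Hence $\kappa\le w$.

If we substitute $s=\gamma^2\theta$ and $z=\gamma Z$ and divide by $\gamma^2$, the first equation in \eqref{eq:arc} becomes
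\[
Z+F_1(\xi)\theta+\sum_{k\ge2}\gamma^{k-2}F_k(\gamma\theta\xi+Z\zeta)=0.
\]
So $Z\in R[\xi,\zeta][[\theta]]$, and $\gamma^{2k-1}z_k$ and $\gamma^{2k}\gamma_k$ lie in $R[\xi,\zeta]$. Now $C(v)$ is the minimum of $J(v)$ and of the numbers
\[
\frac{v(\gamma^{6(k-1)}z_k)}{6(k-1)}\quad(2\le k\le\nu),\qquad\frac{v(\gamma^{6k-1}\gamma_k)}{6k}\quad(1\le k\le\nu),
\]
whose numerators are values of polynomials over $R$.
\end{proof}

We now bound the class of the Gauss map on divisors of large depth and small curvature. For a rational number $\delta>0$ we consider the ideal functions
\[
P_k(v)=\min\{J(v),v(F_k)\},\qquad Q=\min_{2\le k\le\nu}\big(P_k+(k-2)\delta J\big)\le J.
\]

\begin{lemma}\label{lem:flat}
Let $Y$ be as in {\rm(M1)} for $J$, $Q$ and all $P_k$. Let $E$ be an exceptional prime divisor such that $\kappa<\delta J<w$ at $v=\ord_E$. Then $(L_Q-2L_J)|_E$ is the sum of an effective and a nef class.
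\end{lemma}

\begin{proof}
Extend $v$ to a field with an element $r$ of value $\delta J(v)$. Divide $F(r\uy)$ by a coefficient of least value, and let $\bar F$ be the reduction of the result. Since $v(r)<w(v)$, the least value is strictly smaller than $J(v)+v(r)$, and $\bar F$ has no linear term. Since $v(F_\nu)=0$, its degree is at most $\nu$. Let $\lambda$ be the linear form obtained in the same way from $F_1$.

Because $\kappa(v)<v(r)$, the series $z(rs)/r$ is integral modulo $s^{\nu+1}$, with reduction $-s\lambda(\xi)/\lambda(\zeta)$. Also $v(r^{k+1}\gamma_k)\ge J(v)+v(r)$ for $0\le k\le\nu$. We rescale the two identities \eqref{eq:arc} and reduce them modulo $s^{\nu+1}$. As $\deg\bar F\le\nu$, this shows that $\bar F$ and $\partial_\zeta\bar F$ both vanish on the line spanned by
\[
\xi-\frac{\lambda(\xi)}{\lambda(\zeta)}\zeta.
\]
This vector is a generic point of the hyperplane $\lambda=0$, and $\lambda(\zeta)\ne0$. Hence $\lambda^2$ divides $\bar F$.

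Let $\bar F_k$ be a non-zero homogeneous component. Then $P_k(v)=v(F_k)<J(v)$ and $Q(v)=P_k(v)+(k-2)\delta J(v)$. The coefficients of $F_1$ and of $F_k$ therefore generate $L_J|_E$ and $L_{P_k}|_E$, respectively. They define a morphism from $E$ to a product of two projective spaces of forms, which sends the generic point to $(\lambda,\bar F_k)$. This morphism factors through the closed immersion $(\lambda',h)\mapsto(\lambda',\lambda'^2h)$, where $\deg h=k-2$. It follows that $(L_{P_k}-2L_J)|_E$ is nef.

Finally, $L_Q-L_{P_k}-(k-2)\delta L_J$ is an effective $\mathbb Q$-Cartier divisor whose support does not contain $E$. Its restriction to $E$ is effective, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop:volume}
Let $0<\eps<1$ be rational, and let $T$ be a non-empty finite set of valuations at which $\eps J<w\le2\eps J$. Put
\[
\fa_l=\{g\in R\mid v(g)\ge l\,C(v)\text{ for all }v\in T\}.
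\]
Then
\[
V=\lim_{l\to\infty}\frac{e(\fa_l)}{l^n}\le\Big(1+\frac\eps{300}\Big)^{3-n}\mu(f).
\]
\end{proposition}

\begin{proof}
We use the following theorem of Cutkosky \cite{Cut14}: for a graded family $(I_l)$ of ideals of finite colength in a reduced complete local ring $A$ of dimension $d$, the sequences $d!\,\ell_A(A/I_l)/l^d$ and $e(I_l)/l^d$ converge to the same limit.

Let $l$ be large and sufficiently divisible, and let $H(v)=v(\fa_l)/l$. A given ideal function which is at least $C$ on $T$ is then at least $H$ everywhere. So $H\le C\le J$ and $(1-2\eps)H\le G$. With $U=J-H$ this gives, at every valuation,
\begin{equation}\label{eq:U}
U\ge\kappa/6\qquad\text{and}\qquad w\le U+2\eps H.
\end{equation}
In particular $V\le J^n=\mu(f)$, and we may assume $n\ge4$ and $V>0$. We set
\[
e_j=J^jH^{n-j},\qquad d_j=e_{j+1}-e_j\ge0,\qquad W_j=wJ^jH^{n-1-j}.
\]
By (M2) the quotients $e_{j+1}/e_j$ are non-decreasing. Since $e_n=\mu(f)$ and $e_0\to V$, it suffices to show that $d_3>\eps e_3/300$. We do this by estimating $W_0$ and $W_3$ and comparing them.

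\emph{Step 1. We have $W_0\ge\frac45\eps e_0$.}
Put $\beta=1-\frac56\eps$. On $T$ we have
\[
\frac GC\le\frac{J-w}{J-w/6}\le\beta.
\]
We claim that $\limsup_l GH^{n-1}\le\beta V$. Write $G(v)=v(\mathfrak g)/k$ with $k\beta\in\mathbb Z$. We may assume $\mathfrak g\ne R$. Choose $g\in\mathfrak g$ with $v(g)=v(\mathfrak g)$ for all $v\in T$. Adding general terms of high order, we can arrange that $g$ is reduced. Now $\fa_i:g\subseteq\fa_{i-k\beta}$, and therefore
\[
\dim_KR/(\fa_i+\langle g\rangle)\le\dim_KR/\fa_i-\dim_KR/\fa_{i-k\beta}.
\]
Summing over the multiples $i$ of $k\beta$ and applying Cutkosky's theorem to $R$ and to $R/\langle g\rangle$, we get
\[
\lim_{l\to\infty}\frac{e(\fa_l\cdot R/\langle g\rangle)}{l^{n-1}}\le k\beta V.
\]
The mixed multiplicity $e(\mathfrak g,\fa_l,\ldots,\fa_l)$ is at most $e(\fa_l\cdot R/\langle g\rangle)$, so the claim follows. Since $W_0\ge e_0-GH^{n-1}$ and $\frac56>\frac45$, we obtain the assertion for large $l$.

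\emph{Step 2. We have $W_3\le\frac\eps5e_4+61d_3+\frac\eps4e_3$.}
Put $\delta=\eps/5$, and take $Y$ as in (M1) for all the ideal functions considered. Let $m_E=(L_J^3L_H^{n-4}\cdot E)\ge0$, so that $W_3=\sum_Ew(\ord_E)\,m_E$. Each $E$ satisfies at least one of the following:
\begin{itemize}
\item $w\le\delta J$;
\item $\kappa\ge\delta J$, in which case \eqref{eq:U} gives $\eps H\le30U$ and $w\le61U$;
\item $\kappa<\delta J<w$.
\end{itemize}
In the third case Lemma~\ref{lem:flat} shows that $8m_E\le(L_Q^3L_H^{n-4}\cdot E)$. The sum of $H(\ord_E)\,m_E$ over these $E$ is thus at most $Q^3H^{n-3}/8\le e_3/8$. We use $w\le U+2\eps H$ for them and add up the three cases.

\emph{Step 3. We have $\sqrt{W_0}\le\sqrt{W_3}+\frac12\sqrt{3d_3}$.}
For $0\le j\le2$ consider the form $\langle A,B\rangle=ABJ^jH^{n-2-j}$. Then
\[
\langle U,U\rangle=d_{j+1}-d_j,\qquad\langle U,w\rangle=W_{j+1}-W_j,
\]
and $\langle w,w\rangle=W_{j+1}-\langle w,G\rangle\le W_{j+1}$ by (M1). The Cauchy--Schwarz inequality yields
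\[
W_j\le W_{j+1}+\sqrt{(d_{j+1}-d_j)W_{j+1}}\le\Big(\sqrt{W_{j+1}}+\tfrac12\sqrt{d_{j+1}-d_j}\Big)^2.
\]
We take square roots and sum over $j$. The three non-negative numbers $d_{j+1}-d_j$ add up to at most $d_3$, which gives the assertion.

Suppose now that $d_3\le\eps e_3/300$. As $d_0\le\ldots\le d_3$, we have $e_0\ge0.99e_3$ and $e_4\le\frac{301}{300}e_3$. Steps 1 and 2 give $W_0\ge0.79\,\eps e_3$ and $W_3\le0.66\,\eps e_3$. Step 3 then implies $\sqrt{0.79}\le\sqrt{0.66}+0.05$, which is false.
\end{proof}

\section{The geometric genus}\label{sec:genus}

\begin{theorem}\label{thm:main}
Let $n\ge3$, and let $f\in\m^2$ have order $\nu$ and finite Milnor number. Then
\[
n!\cdot p_g(f)\le6000\cdot e^{-n/(1000\nu)}\cdot\mu(f).
\]
In particular, $n!\cdot p_g(f)\le\mu(f)$ if $n\ge9000\nu$.
\end{theorem}

For the proof we have to connect the discs of Section~\ref{sec:det} with the curvature. Let $E$ be a divisor over the origin of $X$, and let $v$ be a positive multiple of $\ord_E$. We write $g(\ux+\uy)=\sum_\alpha g_\alpha\uy^\alpha$ and define the \emph{thickening} of $v$ to be the valuation
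\[
\hat v(g)=\min_\alpha\big(v(g_\alpha)+|\alpha|\,w(v)\big).
\]
We have $\hat v\le v$, and \eqref{eq:depth} gives $\hat v(F_k)\ge J(v)-(k-1)w(v)$ for all $k\ge1$. Consequently
\[
J(\hat v)=J(v)\qquad\text{and}\qquad w(\hat v)=w(v).
\]
We denote the thickening of $\ord_E$ by $\hat v_E$.

\begin{lemma}\label{lem:tubes}
Let $\mathcal E$ be a finite set of divisors over the origin of $X$, and let
\[
I_{\mathcal E}=\{g\in R\mid\ord_E(g\,\omega_f)\ge0\text{ for all }E\in\mathcal E\}.
\]
Let $\fb$ be $\m$-primary, $s>0$ and $0<\sigma\le1$, and suppose that
\[
s\,\hat v_E(\fb)\ge C(\hat v_E)+\frac\sigma2\,w(\hat v_E)\qquad\text{for all }E\in\mathcal E.
\]
Then $n!\cdot\dim_KR/I_{\mathcal E}\le s^ne(\fb)/\sigma$.
\end{lemma}

\begin{proof}
All the data are independent of the choice of linear coordinates, and we take these to be general. We may then assume the following for every $E\in\mathcal E$. First, $\ord_E(f_{x_m})=J(\ord_E)$. Secondly, the values under $\hat v_E$ of the $z_k$ and $\gamma_k$ with $k\le\nu$ do not change if we substitute the coordinate vectors $(\mathbf e_1,\mathbf e_m)$ for $(\xi,\zeta)$.

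We have $\omega_f=\pm dx_1\wedge\ldots\wedge dx_{m-1}\wedge dt/f_{x_m}$. Apply Lemma~\ref{lem:discs} with $\omega_E=\omega_f$ and with discs adapted to $f_{x_m}$. Let $\varphi$ be one of the resulting $(m-1)$-discs, and abbreviate $a=a(\varphi)$, $J=J(v_\varphi)$ and $w=w(v_\varphi)$. Then
\[
-v_\varphi(\omega_f)=J-a.
\]
The Jacobian determinant of $\psi=(\varphi(x_1),\ldots,\varphi(x_{m-1}))$ is a unit times a constant $\pi$ of value $a$, and $\varphi(f_{x_m})$ is a unit times a constant $b$ of value $J$. Having taken $\OO$ large enough, we can choose $r\in\OO$ of value $w$. We claim that the thickening $\hat v$ of $v_\varphi$ satisfies
\begin{equation}\label{eq:curv}
\kappa(\hat v)\le3a.
\end{equation}

Let $S=\OO[[\eta,\uy]]$, and write $\varphi(\eta)$ for the vector of all $\varphi(x_i)$. Then $\hat v(g)$ is the least value of a coefficient of $g(\varphi(\eta)+r\uy)\in S$. We construct the arc \eqref{eq:arc} through the point $\varphi(\eta)+r\uy$ in two steps.

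The inverse of the Jacobian matrix $D\psi$ becomes integral after multiplication by $\pi$. The equation
\[
\psi(\eta+\pi h)=\psi(\eta)+\pi^2\theta\,\mathbf e_1
\]
therefore takes the form $h=\pi(D\psi)^{-1}\big(\theta\,\mathbf e_1-N(h)\big)$, where $N$ is integral and of order at least two in $h$. It has a solution $h$ with entries in $\theta S[[\theta]]$.

Since $\varphi(f)=0$, it follows from \eqref{eq:depth} that
\[
\Psi(\eta,\uy)=\frac{f(\varphi(\eta)+r\uy)}{rb}
\]
lies in $S$. Moreover, $\partial\Psi/\partial y_m$ is a unit. Hence there is a $\tau\in\pi\theta S[[\theta]]$ with
\[
\Psi(\eta+\pi h,\uy+\tau\mathbf e_m)=\Psi(\eta,\uy).
\]

The arc $\varphi(\eta+\pi h)+r\uy+r\tau\mathbf e_m$ lies in a level set of $f$. Along it, $x_1$ changes by $\pi^2\theta$, $x_m$ changes by an element of $\pi\theta S[[\theta]]$, and the other coordinates are constant. The value of $f_{x_m}$ on it lies in $bS[[\theta]]$. By the uniqueness of the solution of \eqref{eq:arc} we get
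\[
\hat v(z_k)\ge-(2k-1)a,\qquad\hat v(\gamma_k)\ge J-2ka\qquad(1\le k\le\nu).
\]
As $2k-1\le3(k-1)$ for $k\ge2$, this proves \eqref{eq:curv}.

Thus $C(\hat v)\ge J-a/2$. The tube $\Phi$ of depth $w$ around $\varphi$ satisfies $v_\Phi\ge\hat v$, and our hypothesis is invariant under scaling of the valuation. So
\[
s\,v_\Phi(\fb)-\frac a2-\frac{\sigma w}2\ge J-a=-v_\varphi(\omega_f).
\]
The assertion now follows from Lemma~\ref{lem:discs} and Proposition~\ref{prop:det}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a finite set $\mathcal E$ with $\adj(f)=I_{\mathcal E}$. We divide it into classes according to the ratio $w/J\in[1/(\nu-1),1]$. Let $\mathcal E_*$ consist of the divisors with $w/J\le1/n$. For $i\ge0$ with $\eps_i=2^i/n<1$, let $\mathcal E_i$ consist of those with $\eps_i<w/J\le2\eps_i$. Then $p_g(f)$ is at most the sum of the colengths of the ideals belonging to the non-empty classes.

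For $\mathcal E_*$ we apply Lemma~\ref{lem:tubes} with $\fb=\jj(f)$, $\sigma=1$ and $s=1+\frac1{2n}$. This class is empty unless $\nu>n$, so that
\[
n!\cdot\dim_KR/I_{\mathcal E_*}\le\sqrt e\cdot\mu(f)\le2\,e^{-n/(1000\nu)}\mu(f)
\]
whenever it occurs.

For $\mathcal E_i$ we take the ideals $\fa_l$ of Proposition~\ref{prop:volume}, with $\eps=\eps_i$ and $T=\{\hat v_E\mid E\in\mathcal E_i\}$, and we put $\sigma=2^{-i}$. Since $C\ge\frac56J$, we have on $T$
\[
\frac\sigma2\,w\le\frac Jn\le\frac6{5n}\,C.
\]
So Lemma~\ref{lem:tubes} applies with $\fb=\fa_l$ and $s=(1+\frac6{5n})/l$. Letting $l\to\infty$ we find
\[
n!\cdot\dim_KR/I_{\mathcal E_i}\le2^ie^{6/5}\Big(1+\frac{\eps_i}{300}\Big)^{3-n}\mu(f)\le3.4\cdot2^ie^{-2^i/301}\mu(f).
\]
If $\mathcal E_i$ is not empty, then $2^i\ge n/(2\nu)$. Since $\frac1{301}\ge\frac1{500}+\frac1{757}$, this implies
\[
e^{-2^i/301}\le e^{-n/(1000\nu)}\cdot e^{-2^i/757}.
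\]
Finally,
\[
\sum_{i\ge0}2^ie^{-2^i/757}\le2\int_0^\infty e^{-x/757}\,dx=1514
\]
and $2+3.4\cdot1514<6000$. The last assertion follows from $e^9>6000$.
\end{proof}

\begin{example}\label{ex:sharp}
Let $f=x_1^N+\ldots+x_{n-1}^N+x_n^\nu$ with $N\ge\nu$ and $p\nmid N\nu$. Then $\mu(f)=(\nu-1)(N-1)^{n-1}$. A non-zero top form on $X$ of non-positive weight has a pole along the divisor defined by the weights. Hence $p_g(f)$ is at least the number of $k\in\mathbb Z_{>0}^n$ with $(k_1+\ldots+k_{n-1})/N+k_n/\nu\le1$. Therefore
\[
\liminf_{N\to\infty}\frac{n!\cdot p_g(f)}{\mu(f)}\ge\frac n{\nu-1}\sum_{j=1}^{\nu-1}\Big(\frac j\nu\Big)^{n-1}\ge\Big(1-\frac1\nu\Big)^{n-1}\ge e^{-2n/\nu}.
\]
In every characteristic, Theorem~\ref{thm:main} is thus optimal up to its two numerical constants.
\end{example}

\begin{remark}
\begin{enumerate}
\item[(a)] We have not tried to optimise the constants. Lemma~\ref{lem:tubes} with $\fb=\jj(f)$, $\sigma=2/n$ and $s=1+1/n$ applies to all divisors at once. It gives $(n-1)!\cdot p_g(f)\le\frac e2\,\mu(f)$, which is better than \eqref{eq:main} for moderate $n$.
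\item[(b)] Theorem~\ref{thm:main} also holds in characteristic zero. Indeed, spread out the polynomial $f$ and a resolution $\pi:Y\to X$ over a finitely generated $\mathbb Z$-algebra. By generic flatness and base change, the order, the Milnor number and the length of $\omega_X/\pi_*\omega_Y$ at the origin are unchanged in a general closed fibre, to which the theorem applies.
\end{enumerate}
\end{remark}

\begin{thebibliography}{BGM12}

\bibitem[BE21]{BE21} S.~Boucksom and D.~Eriksson, \emph{Spaces of norms, determinant of cohomology and Fekete points in non-Archimedean geometry}, Adv. Math. \textbf{378} (2021).

\bibitem[BGM12]{BGM12} Y.~Boubakri, G.-M.~Greuel and T.~Markwig, \emph{Invariants of hypersurface singularities in positive characteristic}, Rev. Mat. Complut. \textbf{25} (2012), 61--85.

\bibitem[BLR95]{BLR95} S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{Formal and rigid geometry IV. The reduced fibre theorem}, Invent. Math. \textbf{119} (1995), 361--398.

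\bibitem[Cut14]{Cut14} S.~D.~Cutkosky, \emph{Asymptotic multiplicities of graded families of ideals and linear series}, Adv. Math. \textbf{264} (2014), 55--113.

\bibitem[Del73]{Del73} P.~Deligne, \emph{La formule de Milnor}, SGA 7 II, Exp.~XVI, Lecture Notes in Math. 340, Springer, 1973.

\bibitem[dF06]{dF06} T.~de~Fernex, \emph{Length, multiplicity, and multiplier ideals}, Trans. Amer. Math. Soc. \textbf{358} (2006), 3717--3731.

\bibitem[dJ96]{dJ96} A.~J.~de~Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES \textbf{83} (1996), 51--93.

\bibitem[Dur78]{Dur78} A.~H.~Durfee, \emph{The signature of smoothings of complex surface singularities}, Math. Ann. \textbf{232} (1978), 85--98.

\bibitem[Eno17]{Eno17} M.~Enokizono, \emph{Durfee-type inequality for hypersurface surface singularities}, arXiv:1704.08807.

\bibitem[GYC26]{GYC26} \emph{The generalized Yau geometric conjecture in higher dimensions}, preprint, arXiv:2612.21717.

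\bibitem[HS06]{HS06} C.~Huneke and I.~Swanson, \emph{Integral closure of ideals, rings, and modules}, Cambridge Univ. Press, 2006.

\bibitem[KeN14]{KeN14} D.~Kerner and A.~N\'emethi, \emph{Durfee-type bound for some non-degenerate complete intersection singularities}, arXiv:1405.7494.

\bibitem[KoN14]{KoN14} J.~Koll\'ar and A.~N\'emethi, \emph{Durfee's conjecture on the signature of smoothings of surface singularities}, with an appendix by T.~de~Fernex, arXiv:1411.1039.

\bibitem[Laz04]{Laz04} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[MW01]{MW01} A.~Melle-Hern\'andez and C.~T.~C.~Wall, \emph{Pencils of curves on smooth surfaces}, Proc. London Math. Soc. \textbf{83} (2001), 257--278.

\bibitem[MZ26]{MZ26} H.~Ma and H.~Zuo, \emph{The quotient of Milnor number by Tjurina number of hypersurface singularities in arbitrary characteristic}, arXiv:2604.17757.

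\bibitem[Sai83]{Sai83} K.~Saito, \emph{The zeroes of characteristic function $\chi_f$ for the exponents of a hypersurface isolated singular point}, Adv. Stud. Pure Math. \textbf{1} (1983), 195--217.

\bibitem[Tom93]{Tom93} M.~Tomari, \emph{The inequality $8p_g<\mu$ for hypersurface two-dimensional isolated double points}, Math. Nachr. \textbf{164} (1993), 37--48.

\end{thebibliography}

\end{document}
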